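\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cqg}{\C_q[G]}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\inv}{^{-1}}
\newcommand{\ww}{w_1,w_2}
\newcommand{\prim}{\mathrm{Prim}}
\newcommand{\irr}{\mathrm{Irr}\,}
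\newcommand{\supp}{\mathrm{Supp}}

\begin{document}

\title{Localization of Quantum Coordinate Algebras at Generic $q$ and Twisted Tensor Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localization theorem of Zhang, Zhang and Zhang, by which the image of $\cqg$ attached to a double reduced expression localizes to the quantum torus of weight strings. Their theorem on simple quotients of tensor modules, stated under the hypothesis of enough pivot elements, turns out to be false: we exhibit a tensor module for $SL_4$ which satisfies the hypothesis and has no simple quotient. We prove that its conclusion holds, with no hypothesis, once the tensor module is twisted by a transvection. For every $G$ and every double Bruhat cell this gives a bundle of simple modules onto the corresponding primitive spectrum. We also give a short proof of their generalization of the Levendorski\u{\i}--Soibelman theorem.
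\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected complex semisimple group with Weyl group $W$, and let $q\in\C^*$ not be a root of unity. Dixmier's program for the quantum coordinate algebra $\cqg$ asks for its primitive ideals, and then for a simple module realizing each of them. Joseph \cite{Jo} described the primitive ideals, which fall into strata $\prim_{\ww}$ indexed by $W\times W$. Levendorski\u{\i} and Soibelman \cite{LS} constructed simple modules of type $(w,w)$ as tensor products of $\C_q[SL_2]$-modules; see \cite{Oy1} for another proof.

He Zhang, Hechun Zhang and Ruibin Zhang \cite{ZZZ} studied tensor modules for all strata. A reduced expression $\ii$ of $(\ww)$ gives a homomorphism from $\cqg$ to a quantum torus, with image $R$, and a tensor module $\tM$. Let $S$ be the set of monomials in $R$. Their localization theorem \cite[Theorem 3.38]{ZZZ} identifies $R[S\inv]$ with the quantum torus $\cT$ generated by the monomials of weight strings. They then classify the simple quotients of $\tM$ over $\cT$ by the simple modules of a smaller quantum torus $\cC'$. Finally, \cite[Theorem 3.59]{ZZZ} asserts that if $R$ has \emph{enough pivot elements}, then $\tM$ is indecomposable over $R$ and the same classification holds over $R$.

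We prove the localization theorem in full by one short induction (Theorem \ref{thm-loc}). At the $k$-th step, conjugation by a single monomial removes all terms involving the $k$-th root vector. No notion of separable weight strings is needed, and one denominator $s$ suffices: $\cT=R[s\inv]$.

The classification over $R$ cannot be proved as stated, because it is false. In Example \ref{ex-sl4} there are enough pivot elements, but $\tM$ has no simple quotient at all. The bundle of \cite[Corollary 3.60]{ZZZ} can fail to consist of simple modules even when $w_1$ and $w_2$ have disjoint supports (Example \ref{ex-sl3}). The indecomposability does hold, for every $\ii$ (Proposition \ref{prop-quot}).

The correction is simple. If $s$ acts diagonally on a $\cT$-module, then every $R$-submodule is stable under $s\inv$, and so is a $\cT$-submodule. A transvection of the lattice of $\cT$ makes a suitable $s$ act diagonally on $\tM$. The twisted module therefore satisfies the conclusion of \cite[Theorem 3.59]{ZZZ}, with the same $\cC'$, for every $G$ and every $\ii$ (Theorem \ref{thm-main}). We obtain a bundle of simple modules onto each $\prim_{\ww}$ (Corollary \ref{cor-bundle}), and hence the second step of Dixmier's program for all $G$, without pivot elements or wiring diagrams. We also reprove the simplicity theorems \cite[Theorems 3.20 and 3.61]{ZZZ} (Theorem \ref{thm-ww} and Corollary \ref{cor-simple}).

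Several ingredients come from \cite{ZZZ}: weight strings, the pairs of monomials in Corollary \ref{cor-mono} (their quasi-normal elements), the separation of terms by $q$-commutation, and the reduction to a weight space. We prove everything we use about them. When $w_1=e$ or $w_2=e$, the homomorphism is a form of Feigin's map. For that map, the equality of fraction fields is due to Iohara--Malikov \cite{IM}, Joseph \cite{Jo2} and Berenstein \cite{Be}, and explicit inverse formulas are due to Berenstein--Rupel \cite{BR} and Oya \cite{Oy2}. Removing one generator at a time is in the spirit of Cauchon \cite{Ca}, and comparing simple modules with those of a localization goes back at least to Block \cite{Bl}. None of these results is used. Beyond basic facts on $U_q(\mathfrak g)$ and quantum tori we cite only Theorem \ref{thm-joseph}, and only to identify the base of the bundle.

\section{Preliminaries}

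We write $a\doteq b$ if $a\in\C^*b$. We use the following fact repeatedly.
\begin{equation}\label{eq-sep}
\parbox{0.85\textwidth}{A subspace stable under a diagonalizable operator contains the eigencomponents of its elements. In particular it is stable under the inverse operator, if there is one.}
\end{equation}

\subsection{Quantum Coordinate Algebra}

We follow the conventions of \cite{ZZZ}. Let $U=U_q(\mathfrak g)$ have generators $E_i,F_i,K_i^{\pm1}$, $1\le i\le n$. Put $E_{-i}=F_i$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$, and let $U^+$ and $U^-$ be generated by the $E_i$ and the $F_i$ respectively. Let $P\supset P^+$ be the integral and dominant weights, and let $\rho$ be the sum of the fundamental weights $\omega_i$.

The Hopf algebra $\cqg$ is spanned by the matrix coefficients $c_{f,v}(u)=f(uv)$ of finite dimensional type 1 modules $V$. We say that $c_{f,v}$ has \emph{weights $(\nu,\mu)$} if $v\in V_\mu$ and $f$ vanishes on all weight spaces except $V_\nu$. This grades $\cqg$ by $P\times P$. The grading by $\mu$ defines an action of $\T^n=(\C^*)^n$.

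The algebra $\C_q[SL_2]$ has the usual generators $x_{ij}$, where $x_{11}x_{12}=qx_{12}x_{11}$, $x_{11}x_{22}=1+qx_{12}x_{21}$ and $\Delta(x_{ij})=\sum_kx_{ik}\otimes x_{kj}$. Restriction to $\langle E_i,F_i,K_i^{\pm1}\rangle$ is a Hopf algebra map $\pi_i:\cqg\to\C_{q_i}[SL_2]$.

\subsection{Spectra of $\cqg$}

For $\lambda\in P^+$ and $w\in W$, let $v_{w\lambda}$ and $v_{-w\lambda}$ be extremal vectors in the simple modules of highest weight $\lambda$ and of lowest weight $-\lambda$ respectively. Put $V^\pm_{w,\lambda}=U^\pm v_{\pm w\lambda}$. Let $c^\pm_{w,\lambda}$ be the matrix coefficient of weights $(\pm w\lambda,\pm\lambda)$ of these modules, which is unique up to a scalar. Let $J_{\ww}$ be the ideal generated by all $c_{f,v_\lambda}$ with $f(V^+_{w_1,\lambda})=0$ and all $c_{f,v_{-\lambda}}$ with $f(V^-_{w_2,\lambda})=0$.

Denote by $\prim_{\ww}$ the set of primitive ideals which contain $J_{\ww}$ and contain no product $c^+_{w_1,\lambda}c^-_{w_2,\lambda'}$. A simple module has \emph{type $(\ww)$} if its annihilator lies in this set.

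\begin{thm}[Joseph \cite{Jo}; see {\cite[Theorem 2.3]{Ya}}]\label{thm-joseph}
The sets $\prim_{\ww}$ partition the primitive spectrum of $\cqg$. Each is a single $\T^n$-orbit, and is homeomorphic in the Zariski topology to $\T^d$, where $d=\dim\ker(w_1-w_2)$.
\end{thm}

\subsection{Quantum Torus}

Let $\Gamma$ be a lattice with an integral skew form, and fix $q^{1/2}$. The associated \emph{quantum torus} has basis $X^\xi$, $\xi\in\Gamma$, with $X^\xi X^\eta=q^{\langle\xi,\eta\rangle/2}X^{\xi+\eta}$. It is a domain whose units are the \emph{monomials} $cX^\xi$, $c\in\C^*$. Its center $Z$ is spanned by the $X^\xi$ with $\xi$ in the radical $\Gamma^\perp$.

Let $L_q(2)=\C\langle x^{\pm1},y^{\pm1}\rangle$ with $xy=qyx$. By the normal form of skew forms, a quantum torus is isomorphic to
\begin{equation}\label{eq-nf}
Z\otimes L_{q^{m_1}}(2)\otimes\cdots\otimes L_{q^{m_l}}(2),\qquad m_j>0.
\end{equation}
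The factors $L_{q^{m_j}}(2)$ are central simple, so the maximal ideals of \eqref{eq-nf} are generated by those of $Z$. By Schur's lemma and the density theorem, the tensor product of a character of $Z$ with simple modules of these factors is simple, and it determines its factors.

\section{Representation Theory}

\subsection{Tensor Modules and Weight Strings}

Fix a reduced expression $\ii=(i_1,\dots,i_m)$ of $(\ww)$. Its negative letters spell $w_1$ and its positive letters spell $w_2$. Put
\[\epsilon_k=\mathrm{sgn}(i_k),\quad\beta_k=\alpha_{|i_k|},\quad d_k=(\beta_k,\beta_k)/2,\quad\supp=\{|i_1|,\dots,|i_m|\},\quad r=|\supp|.\]
Let $L=\bigotimes_kL_{q^{d_k}}(2)$, with generators $x_k,y_k$. The monomials $x^\va y^\vb$ have exponents in $\Z^{2m}$, and they $q$-commute according to the form
\[\langle(\va,\vb),(\va',\vb')\rangle=\sum_kd_k(a_kb_k'-a_k'b_k).\]
Follow $\pi_{|i_k|}$ by the homomorphism sending the matrix of generators $(x_{ij})$ to
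\begin{equation}\label{eq-blocks}
\begin{pmatrix}x_k&y_k\\0&x_k\inv\end{pmatrix}\ \text{ if }i_k>0,\qquad\begin{pmatrix}x_k&0\\y_k&x_k\inv\end{pmatrix}\ \text{ if }i_k<0.
\end{equation}
The tensor product of these maps, composed with the iterated coproduct, is a homomorphism $\tpi:\cqg\to L$. Let $R$ be its image and $S$ the set of monomials in $R$. For fixed $\gamma_1,\dots,\gamma_m\in\C^*$, the \emph{tensor module} $\tM$ has basis $e_\vn$, $\vn\in\Z^m$, with
\[x^\va e_\vn=e_{\vn-\va},\qquad y_ke_\vn=\gamma_kq^{d_kn_k}e_\vn.\]

A \emph{weight string} is a tuple $\muu=(\mu_0,\dots,\mu_m)$ in $P$ such that $\mu_{k-1}-\mu_k=\epsilon_kj_k\beta_k$ with $j_k\in\Z_{\ge0}$. Its monomial is
\[I(\muu)=\prod_kx_k^{(\mu_{k-1}+\mu_k,\beta_k^\vee)/2}y_k^{j_k}.\]
Let $h^\mu=\prod_kx_k^{(\mu,\beta_k^\vee)}$ be the monomial of the constant string $\mu$. Let
\[t_k=x_k^{\epsilon_k}y_k\prod_{l<k}x_l^{\epsilon_k(\beta_k,\beta_l^\vee)}\]
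be the monomial of the string with $\mu_0=\dots=\mu_{k-1}=\epsilon_k\beta_k$ and $\mu_k=\dots=\mu_m=0$. Then $I(\muu)\doteq t_1^{j_1}\cdots t_m^{j_m}h^{\mu_m}$. Hence the $I(\muu)^{\pm1}$ generate a quantum torus $\cT\subset L$ whose lattice $\Gamma\subset\Z^{2m}$ has as a basis the exponents of the $t_k$ and of the $h^{\omega_i}$, $i\in\supp$. Writing $t_k$ also for its exponent, we have
\begin{equation}\label{eq-tk}
\langle t_k,(\va,\vb)\rangle=d_k\Big(\epsilon_kb_k-a_k+\epsilon_k\sum_{l<k}(\beta_k^\vee,\beta_l)b_l\Big).
\end{equation}

\begin{prop}\label{prop-exp}
If $c_{f,v}$ has weights $(\nu,\mu)$, then
\begin{equation}\label{eq-exp}
\tpi(c_{f,v})=\sum_{\muu}\kappa_{\muu}\,f(E_{i_1}^{j_1}\cdots E_{i_m}^{j_m}v)\,I(\muu),
\end{equation}
where $\muu$ runs over the weight strings from $\nu$ to $\mu$, and $\kappa_{\muu}\in\C^*$ depends only on $\muu$.
\end{prop}

\begin{proof}
Let $m=1$. The quotient of $\C_{q^{d_1}}[SL_2]$ by $x_{21}$ (by $x_{12}$ if $i_1<0$) has basis $x^ay^j$, $a\in\Z$, $j\ge0$. These elements have the distinct weights $(a+\epsilon_1j,a-\epsilon_1j)$. So $\tpi(c_{f,v})$ is a multiple of $I(\nu,\mu)$, and is zero if $(\nu,\mu)$ is not a string. Evaluation at $E_{i_1}^j$ factors through this quotient, and takes $x^ay^j$ to a power of $q$ times $[j]_{q^{d_1}}!\ne0$. This determines the coefficient. The general case follows from $\Delta(c_{f,v})=\sum_pc_{f,v_p}\otimes c_{v_p^*,v}$, where $\{v_p\}$ is a weight basis.
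\end{proof}

Let $u_k$ be the ordered product of the $s_{|i_l|}$ with $l>k$ and $i_l<0$, so that $u_0=w_1$ and $u_m=e$.

\begin{lem}\label{lem-dem}
Let $\lambda\in P^+$.

(i) Every vector $E_{i_{k+1}}^{j_{k+1}}\cdots E_{i_m}^{j_m}v_\lambda$ lies in $V^+_{u_k,\lambda}$. In particular, if it is nonzero, its weight $\mu_k$ satisfies $\mu_k\ge u_k\lambda$.

(ii) Let $\nu=u_{k-1}\lambda$, or let $i_k<0$ and $\nu=u_{k-1}\lambda+j\beta_k$ with $0\le j\le(u_k\lambda,\beta_k^\vee)$. There is exactly one tuple $(j_k,\dots,j_m)$ for which $E_{i_k}^{j_k}\cdots E_{i_m}^{j_m}v_\lambda$ is nonzero of weight $\nu$. It has $\mu_l=u_l\lambda$ for all $l\ge k$.

The same holds for $v_{-\lambda}$, with the signs of all letters and weights reversed.
\end{lem}

\begin{proof}
Suppose $i_k<0$. Since $\ii$ is reduced, $(u_k\lambda,\beta_k^\vee)\ge0$. So $u_k\lambda+p\beta_k$ is longer than $\lambda$ for $p>0$, and is not a weight. Thus $v_{u_k\lambda}$ is the highest vector of a simple module for the $\mathfrak{sl}_2$ of $\beta_k$, whose lowest vector is $v_{u_{k-1}\lambda}$.

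(i) It follows that $V^+_{u_{k-1},\lambda}$ contains $V^+_{u_k,\lambda}$. It is stable under $E_{i_k}=F_{|i_k|}$, which kills $v_{u_{k-1}\lambda}$ and has commutators with $U^+$ in $U^+K_{|i_k|}+U^+K_{|i_k|}\inv$. If $i_k>0$, then $u_{k-1}=u_k$ and $E_{i_k}\in U^+$. Now use downward induction on $k$.

(ii) Existence follows from the first paragraph. For uniqueness, (i) gives $\mu_k=u_k\lambda+p\beta_k$ with $p\ge0$. If $i_k<0$, then $p=0$ by the first paragraph. If $i_k>0$, then $p=-j_k$, so again $p=0$. Continue with $k+1$ in place of $k$.
\end{proof}

For $0\le k\le m$, let $\tpi^{(k)}(c)$ be the sum of the terms of \eqref{eq-exp} with $j_1=\dots=j_k=0$. Thus $\tpi^{(0)}=\tpi$.

\begin{cor}\label{cor-mono}
(i) We have $\tpi(J_{\ww})=0$, and $\tpi(c^+_{w_1,\lambda})\doteq I(u_0\lambda,\dots,u_m\lambda)$. Likewise $\tpi(c^-_{w_2,\lambda})$ is a monomial.

(ii) For $1\le k\le m$, the image of $\tpi^{(k-1)}$ contains two monomials $g_k$ and $t_k\inv g_k$. One may take $g_1=\tpi(c^+_{w_1,\rho})$ if $i_1<0$, and $g_1=\tpi(c^-_{w_2,\rho})$ if $i_1>0$.
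\end{cor}

\begin{proof}
Part (i) is immediate from \eqref{eq-exp} and the lemma. For (ii), let $i_k<0$. Apply Lemma \ref{lem-dem} (ii) with $\lambda=\rho$, first to $\nu=u_{k-1}\rho$ and then to $\nu=u_{k-1}\rho+\beta_k$. In each case, for suitable $f$, the sum $\tpi^{(k-1)}(c_{f,v_\rho})$ has one nonzero term, with string $(\nu,\dots,\nu,u_k\rho,\dots,u_m\rho)$. The two strings differ by that of $t_k$. If $i_k>0$, use $v_{-\rho}$.
\end{proof}

\subsection{Modules of $(w,w)$ Type}

Call a $\C_q[SL_2]$-module \emph{typical} if it has a basis $e_p$ indexed by an infinite interval of $\Z$, with
\[x_{12}e_p=\eta q^pe_p,\quad x_{21}e_p=\gamma q^pe_p,\quad x_{11}e_p\doteq e_{p-1},\quad x_{22}e_p\doteq e_{p+1}.\]
Here $\gamma,\eta\in\C^*$, and $e_p=0$ outside the interval. This covers the Laurent, highest weight and lowest weight modules of \cite{ZZZ}. This subsection is not needed later.

\begin{thm}\label{thm-ww}
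Let $(i_1,\dots,i_m)$ be a reduced expression of $w\in W$, and let $M_k$ be the pullback under $\pi_{i_k}$ of a typical module. Then $M=M_1\otimes\cdots\otimes M_m$ is simple of type $(w,w)$.
\end{thm}

\begin{proof}
The algebra $\cqg$ acts through $\varpi=(\pi_{i_1}\otimes\cdots\otimes\pi_{i_m})\Delta^{(m-1)}$. For $SL_2$ and the word $(-1,1)$, the map $\tpi$ is injective by the triangular decomposition of $U_q(\mathfrak{sl}_2)$. It sends $x_{11}$ to $x\otimes x$ and $x_{21}$ to $y\otimes x$. Applying it to each tensor factor turns $\varpi$ into the map $\tpi$ of the word $(-i_1,i_1,\dots,-i_m,i_m)$. So Corollary \ref{cor-mono} gives $\varpi(J_{w,w})=0$ and
\[\varpi(c^+_{w,\lambda})\doteq x_{21}^{p_1}\otimes\cdots\otimes x_{21}^{p_m},\qquad p_k=(s_{i_{k+1}}\cdots s_{i_m}\lambda,\alpha_{i_k}^\vee).\]
For $\lambda=\rho$ it also shows that $x_{11}x_{21}^{p_1-1}\otimes x_{21}^{p_2}\otimes\cdots\otimes x_{21}^{p_m}$ is in the image of $\varpi$. The word $(i_1,-i_1,\dots,i_m,-i_m)$ gives the same statements with $c^-_{w,\lambda},x_{12},x_{22}$ in place of $c^+_{w,\lambda},x_{21},x_{11}$. Thus the $c^\pm_{w,\lambda}$ act diagonally and invertibly, and only simplicity remains to be proved.

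Write $M=M_1\otimes M'$ and let $N$ be a submodule. By \eqref{eq-sep}, $N$ is stable under the operators $x_{11}x_{21}\inv$ and $x_{22}x_{12}\inv$ on the first factor. They shift the basis down and up. Their product is a nonzero multiple of $(x_{12}x_{21})\inv+q_{i_1}$, which has distinct eigenvalues on the $e_p$. Hence $N=M_1\otimes N'$ for a subspace $N'\subset M'$.

For $c\in\cqg$, write $\varpi(c)=\sum_lx^{[l]}P_l(x_{12},x_{21})$. Here $x^{[l]}$ is $x_{22}^l$ for $l\ge0$ and $x_{11}^{-l}$ for $l<0$, and the coefficients of the polynomials $P_l$ act on $M'$. The component of $\varpi(c)$ from $e_p\otimes M'$ to $e_{p+l}\otimes M'$ shows that $P_l(\eta u,\gamma u)$ preserves $N'$ for $u=q_{i_1}^p$, for infinitely many $p$. By interpolation it does so for $u=0$. Applying the counit to the first factor shows that $\sum_lP_l(0,0)$ is the action of $c$ on $M'$. So $N'$ is a submodule, and by induction on $m$ it is $0$ or $M'$.
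\end{proof}

\subsection{Localization}

We return to the reduced expression $\ii$ of $(\ww)$.

\begin{thm}\label{thm-loc}
The set $S$ is an Ore set of $R$, and $R[S\inv]=\cT$. Moreover there is $s\in S$ such that $\cT=\bigcup_{p\ge0}s^{-p}R$.
\end{thm}

\begin{proof}
\emph{Step 1.} Conjugation by $s\in S$ is diagonalizable on $L$. So each $a\in R$ satisfies a relation $\sum_{i=0}^pc_is^ias^{-i}=0$ with $c_0c_p\ne0$. Multiplying on the right by $s^p$ gives $s^pa\in Rs$ and $as^p\in sR$, which are the Ore conditions. Let $A=R[S\inv]\subset L$. If $g\in A$ is a monomial, then $sg\in S$ for some $s\in S$, so $g\inv\in A$. Proposition \ref{prop-exp} gives $A\subset\cT$.

\emph{Step 2.} We show by induction on $k$ that $A$ contains $t_k^{\pm1}$ and the image of $\tpi^{(k)}$. Suppose it contains the image of $\tpi^{(k-1)}$, as it does for $k=1$. Then $t_k^{\pm1}\in A$ by Corollary \ref{cor-mono} (ii) and Step 1. Let $c$ have weights $(\nu,\mu)$. A term $I(\muu)$ of $\tpi^{(k-1)}(c)$ has $j_l=0$ for $l<k$, and $\mu_{k-1}=\nu$. So by \eqref{eq-tk},
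\[t_kI(\muu)t_k\inv=q^{d_k(2\epsilon_kj_k-(\nu,\beta_k^\vee))}I(\muu).\]
The eigenvalue determines $j_k$. Hence $\tpi^{(k)}(c)$ is an eigencomponent of $\tpi^{(k-1)}(c)$, and it lies in $A$ by \eqref{eq-sep}.

\emph{Step 3.} Every $\mu\in P$ is the weight of a nonzero vector $v$ in some module, and $\tpi^{(m)}(c_{f,v})\doteq f(v)h^\mu$. So $A$ contains all $h^\mu$ and $t_k^{\pm1}$, and $A=\cT$. Finally, choose $s\in S$ with $sg\in R$ for each of the generators $g=t_k^{\pm1},h^{\pm\omega_i}$. If $g$ is a product of $p$ generators, then $s^pg\in R$, since monomials commute up to scalars.
\end{proof}

\subsection{Weight Spaces of $\tM$}

The projection $\va:\Gamma\to\Z^m$ to the $x$-exponent is onto, because the $x$-exponents of the $t_k$ form a triangular matrix with diagonal entries $\pm1$. Its kernel $\Gamma_0$ therefore has rank $r$, and $\Gamma_0\cap\Gamma^\perp=0$.

Let $\cT^0$ be the subalgebra with lattice $\Gamma_0$. It acts diagonally on $\tM$. Let $\chi$ be its character on $e_0$. The centralizer $\cC$ of $\cT^0$ in $\cT$ has lattice $\Gamma_0^\perp$, of rank $m$. Thus $\cC'=\cC/(\ker\chi)\cC$ is a quantum torus with lattice $\Gamma_0^\perp/\Gamma_0$, of rank $m-r$. It is isomorphic to the algebra $\cC_\ii'$ of \cite{ZZZ}.

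\begin{prop}\label{prop-quot}
The module $\tM$ is indecomposable over $\cT$ and over $R$. Its $\cT$-submodules correspond to the left ideals of $\cC'$. The map $N\mapsto\cT\otimes_\cC N$ is a bijection from the isomorphism classes of simple $\cC'$-modules to those of simple quotient $\cT$-modules of $\tM$.
\end{prop}

\begin{proof}
Since $X^\xi e_0\doteq e_{-\va(\xi)}$, we have $\tM\simeq\cT\otimes_{\cT^0}\chi=\cT\otimes_\cC\cC'$. For any $\cC'$-module $N$,
\[\cT\otimes_\cC N=\bigoplus_{\xi\in\Gamma/\Gamma_0^\perp}X^\xi\otimes N\]
is the decomposition into $\cT^0$-weight spaces, and the monomials permute these transitively. By \eqref{eq-sep}, every submodule is therefore $\cT\otimes_\cC N'$ for a unique submodule $N'\subset N$. Homomorphisms between such modules preserve the $\chi$-weight spaces, and so correspond to $\cC'$-homomorphisms. This gives both correspondences, and shows that $\mathrm{End}_\cT(\tM)\simeq(\cC')^{\mathrm{op}}$ is a domain. An $R$-linear map of $\cT$-modules is $\cT$-linear by Theorem \ref{thm-loc}. Hence $\tM$ has no nontrivial idempotent endomorphism over either algebra.
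\end{proof}

\begin{prop}\label{prop-center}
The natural map $Z(\cT)\to Z(\cC')$ is an isomorphism. Hence
\[\cC'\simeq Z(\cT)\otimes L_{q^{m_1}}(2)\otimes\cdots\otimes L_{q^{m_l}}(2),\qquad m_j>0.\]
\end{prop}

\begin{proof}
Since $\Gamma_0\cap\Gamma^\perp=0$, it suffices to show that each $\xi$ in the radical of $\Gamma_0^\perp$ lies in $\Gamma_0+\Gamma^\perp$. By linear algebra $\xi=\tau+\zeta$, with $\tau\in\mathbb{Q}\Gamma_0$ and $\zeta=(\va,\vb)\in\mathbb{Q}\Gamma^\perp$. Here $\va=\va(\xi)$ is integral. By \eqref{eq-tk}, the equations $\langle t_k,\zeta\rangle=0$ show successively that $b_1,\dots,b_m$ are integers. Then $\zeta-\sum_kb_kt_k$ is an integral vector in the rational span of the exponents of the $h^{\omega_i}$. These are $0$--$1$ vectors with disjoint supports, so it is an integral combination of them. Thus $\zeta\in\Gamma$, and $\tau\in\Gamma_0$.
\end{proof}

\begin{cor}\label{cor-simple}
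The $\cqg$-module $\tM$ is simple if and only if $|i_1|,\dots,|i_m|$ are distinct.
\end{cor}

\begin{proof}
If $\tM$ is simple, then $\cC'$ is a division ring by Proposition \ref{prop-quot}, so $m=r$. Conversely, if $m=r$, a string is determined by its endpoints, so \eqref{eq-exp} has at most one term. Taking $f(v)\ne0$, and then $f(E_{i_k}v)\ne0$, shows that $R$ contains all $x_k^{\pm1}$ and all $y_k$. These act irreducibly by \eqref{eq-sep}.
\end{proof}

\subsection{Twisted Tensor Modules and Simple Quotient Modules}

For an automorphism $\theta$ of $\cT$ and a $\cT$-module $V$, let $V^\theta$ be the space $V$ with $\cqg$ acting through $\theta\circ\tpi$.

\begin{thm}\label{thm-main}
For every $G$ and $\ii$ there is an automorphism $\theta$ of $\cT$, fixing the center pointwise, such that the $\cqg$-submodules of $\tM^\theta$ are exactly the $\cT$-submodules of $\tM$. Consequently $\tM^\theta$ is indecomposable, and $N\mapsto(\cT\otimes_\cC N)^\theta$ is a bijection from the isomorphism classes of simple $\cC'$-modules to those of simple quotients of $\tM^\theta$.
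\end{thm}

\begin{proof}
We may assume $m>0$. Choose $0\ne\tau\in\Gamma_0$, and choose $s=X^\sigma$ as in Theorem \ref{thm-loc}. The monomial $X^\tau$ is not central, so some element of $S$ does not commute with it. Multiplying $s$ by this element if necessary, and choosing the sign of $\tau$, we may assume $\langle\tau,\sigma\rangle>0$. For a large integer $p$ we then have
\[s_1:=X^{\tau+p\langle\tau,\sigma\rangle\sigma}\in sR.\]
Thus $s\inv\in Rs_1\inv$, and $\cT$ is generated by $R$ and $s_1\inv$.

The transvection $\xi\mapsto\xi-p\langle\xi,\sigma\rangle\sigma$ of $\Gamma$ preserves the form and fixes $\Gamma^\perp$. So it defines an automorphism
\[\theta(X^\xi)=X^{\xi-p\langle\xi,\sigma\rangle\sigma}\]
which fixes the center. Now $\theta(s_1)=X^\tau$ acts diagonally on $\tM$. By \eqref{eq-sep}, a subspace stable under $\theta(R)$ is stable under $\theta(s_1)\inv$, and hence under $\cT$. Similarly, a $\theta(R)$-linear map of $\cT$-modules is $\cT$-linear. The rest is Proposition \ref{prop-quot}.
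\end{proof}

Denote by $\irr L_q(2)$ the set of isomorphism classes of simple $L_q(2)$-modules.

\begin{cor}\label{cor-bundle}
Let $d=\dim\ker(w_1-w_2)$. There is a family of pairwise nonisomorphic simple $\cqg$-modules, indexed by
\[\T^d\times\irr L_{q^{m_1}}(2)\times\cdots\times\irr L_{q^{m_l}}(2),\qquad l=(m+n-2r-d)/2,\]
for which taking annihilators is the projection onto $\T^d\simeq\prim_{\ww}$.
\end{cor}

\begin{proof}
We first restore the torus directions outside $\supp$; nothing changes if $r=n$. Let $B=\C[z_i^{\pm1}:i\notin\supp]$ and $\hat\cT=B\otimes\cT$. For $c$ of weights $(\nu,\mu)$ put
\[\hat\pi(c)=\prod_{i\notin\supp}z_i^{(\mu,\alpha_i^\vee)}\otimes\tpi(c).\]
This is a homomorphism, and $\hat\pi(c^\pm_{e,\omega_i})\doteq z_i^{\pm1}$ for $i\notin\supp$. So its image is $\hat R=B\otimes R$, and $\hat\cT=\hat R[s\inv]$.

Tensor a character of $B$ with $\cT\otimes_\cC N$, where $N$ is a tensor product of simple modules of the factors in Proposition \ref{prop-center}. Let $\cqg$ act through $(1\otimes\theta)\hat\pi$. The $z_i$ act by scalars, so by Theorem \ref{thm-main} these modules are simple and pairwise nonisomorphic. If $\mathfrak m\subset Z(\hat\cT)$ is the kernel of the central character, the annihilator is $\hat\pi\inv(\mathfrak m\hat\cT)$, because $\theta$ fixes the center. It lies in $\prim_{\ww}$ by Corollary \ref{cor-mono} (i).

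Every ideal of $\hat\cT$ is generated by its intersection with $\hat R$. So $\mathfrak m\mapsto\hat\pi\inv(\mathfrak m\hat\cT)$ is a homeomorphism from the maximal spectrum of $Z(\hat\cT)$ onto its image. The algebra $\hat\cT$ is graded by the last weight $\mu_m$ of a string, compatibly with $\hat\pi$, so this image is $\T^n$-stable. By Theorem \ref{thm-joseph} it is all of $\prim_{\ww}$, and $Z(\hat\cT)$ has dimension $d$. Hence $Z(\cT)$ has dimension $d-(n-r)$, and $2l=(m-r)-(d-n+r)$.
\end{proof}

\subsection{Pivot Elements and Two Counterexamples}

We show that the twist cannot be omitted, even under the hypothesis of \cite{ZZZ}, which we now recall. Let $\va\in(\Z\setminus\{0\})^m$ and $k\in I\subset\{1,\dots,m\}$. An element of $L$ is an \emph{$\va$-pivot element of type $(I,k)$} if it has a term $x^\vc y^\vb$ such that
\[a_jc_j\le0\quad\text{and}\quad a_j(c_j'-c_j)\ge0\]
for all $j\in I$ and all its other terms $x^{\vc'}y^{\vb'}$, with strict inequalities for $j=k$. The algebra $R$ has \emph{enough pivot elements} if the following holds for some ordering $k_1,\dots,k_m$ of the indices. For each $p$, it contains an $\va$-pivot element of type $(\{k_p,\dots,k_m\},k_p)$, for some such $\va$ which is the $x$-exponent of an element of $S$.

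For $G=SL_{n+1}$, the algebra $R$ is generated by the images of the standard generators $x_{ij}$, which we denote by the same symbols. Their matrix is the product of $m$ matrices. The $k$-th is the identity except for the block \eqref{eq-blocks} in rows and columns $|i_k|,|i_k|+1$.

\begin{ex}\label{ex-sl4}
Let $G=SL_4$ and $\ii=(1,-3,2,-2,-3,1)$. With $g=x_3x_4+y_3y_4$,
\[(x_{ij})=\begin{pmatrix}
x_1x_6&x_1y_6+y_1gx_6\inv&y_1y_3x_4\inv x_5&0\\
0&x_1\inv gx_6\inv&x_1\inv y_3x_4\inv x_5&0\\
0&x_2x_3\inv y_4x_6\inv&x_2x_3\inv x_4\inv x_5&0\\
0&y_2x_3\inv y_4x_6\inv&y_2x_3\inv x_4\inv x_5+x_2\inv y_5&x_2\inv x_5\inv
\end{pmatrix}.\]

\emph{There are enough pivot elements.} Take $\va=(1,1,-1,-1,1,1)$, the $x$-exponent of $x_{11}x_{33}$. Use the ordering $2,5,3,4,1,6$ and the elements $x_{44},x_{44},x_{22},x_{22},x_{23},x_{32}$. The distinguished term of $x_{22}$ is $x_1\inv x_3x_4x_6\inv$.

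\emph{There is no simple quotient.} Consider the following four elements of $S$:
\begin{align*}
D_1&=x_{13},&D_2&=x_{12}x_{23}-qx_{13}x_{22}=y_3x_4\inv x_5y_6,\\
D_3&=x_{42},&D_4&=x_{32}x_{43}-qx_{33}x_{42}=x_3\inv y_4y_5x_6\inv.
\end{align*}
Only $x_{12}$, $x_{22}$ and $x_{43}$ have more than one term. The ratios of their terms are generated, up to scalars, by
\[x_3x_4(y_3y_4)\inv,\qquad x_1x_6y_6(y_1y_3y_4)\inv,\qquad x_2y_2x_5(x_3x_4y_5)\inv,\]
and each $D_j$ commutes with these three monomials. So each $D_j$ $q$-commutes with every $x_{ij}$, and is normal in $R$.

Grade $L$ and $\tM$ compatibly by
\[\deg x^\va y^\vb=a_1-a_2+a_5-a_6,\qquad\deg e_\vn=-n_1+n_2-n_5+n_6.\]
Then $x_{12},x_{13},x_{42},x_{43}$ have degree $1$, and the other nonzero entries have degree $0$.

Suppose that $Q=\tM/N$ is a simple $R$-module. Each $D_j$ is surjective on $Q$, and its kernel on $Q$ is a submodule, so it is bijective on $Q$. Hence $N$ is stable under each $D_j\inv$, and therefore under
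\[D_1D_2\inv D_3\inv D_4\doteq y_1y_2\inv y_5y_6\inv.\]
This operator acts on $e_\vn$ by a fixed multiple of $q^{-\deg e_\vn}$. So $N$ and $Q$ are graded, by \eqref{eq-sep}. Every $Q_{\ge p}$ is a submodule, so $Q$ is concentrated in one degree. This is impossible, since $D_1$ has degree $1$ and is bijective on $Q$.

Thus, for every choice of the $\gamma_k$, the $R$-module $\tM$ has no simple quotient, although $\cC'$ has simple modules. This contradicts \cite[Theorem 3.59]{ZZZ}.
\end{ex}

\begin{ex}\label{ex-sl3}
Let $G=SL_3$ and $\ii=(1,2,1)$, so that $w_1=e$. The nonzero entries are
\begin{gather*}
x_{11}=x_1x_3,\quad x_{22}=x_1\inv x_2x_3\inv,\quad x_{33}=x_2\inv,\quad x_{13}=y_1y_2,\quad x_{23}=x_1\inv y_2,\\
x_{12}=x_1y_3+y_1x_2x_3\inv=x_1y_3(1+q\inv zy_1^2y_3^{-2}),
\end{gather*}
where $z=x_1\inv x_2x_3\inv y_1\inv y_3$. Since $x_{11}x_{22}x_{33}=1$, the monomials $(x_1x_2x_3)^{\pm1}$ lie in $R$, and they supply enough pivot elements. The element $z$ lies in $\cT$, because $y_2y_3=x_{12}x_{23}-qx_{13}x_{22}$. It is central, and $\cC'=\C[z^{\pm1}]$.

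The simple $\cT$-module $V=\tM/(z+q\gamma_3^2\gamma_1^{-2})\tM$ is graded by $n_1-n_3$. The element $x_{23}$ raises the degree bijectively by $1$. The element $x_{12}$ lowers it by $1$ and kills $V_0$. The other entries preserve it. So $V_{\ge0}$ is a nonzero proper $R$-submodule, and \cite[Corollary 3.60]{ZZZ} fails. The diagram automorphism gives the same result for $(2,1,2)$. Hence the final conjecture of \cite{ZZZ} also fails for $(e,w_0)$, if the modules are not twisted.
\end{ex}

The gap in \cite{ZZZ} is in Step 1 of the proof of Proposition 3.57. There the sum of a ray and a bounded box in $\Z^m$ is identified with an orthant, which is not valid for $m\ge2$.

\end{document}
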